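\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{\bf Dispersive Stabilization down to the Sobolev Threshold}
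\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'etivier and Rauch proved that Schr\"odinger systems are well posed in
$H^s(\RR^d)$, $s>\frac d2+1$, when the resonant part of the first order terms is
symmetric. For nondegenerate dispersion of constant multiplicity, we show that it is
enough to symmetrize the Taylor polynomial of degree one of the resonant part, and
that generic data have no solution when this is impossible. For $d\ge3$ we lower the
regularity to the optimal range $s>\frac d2$, with large data and unconditional
uniqueness. This range is false in dimensions one and two, where we give upper and
lower bounds for the threshold.
\end{abstract}

%=====================================================================
\section{Introduction}

Models of laser-plasma interaction lead to Schr\"odinger equations coupled through
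first order terms,
\begin{equation}\label{model}
\D_tu_j+i\alpha_j\Delta_xu_j=\sum_{k=1}^Nb_{j,k}(u,\D_x)u_k,
\qquad 1\le j\le N,\quad x\in\RR^d .
\end{equation}
The $\alpha_j$ are real and the coefficients of the vector fields $b_{j,k}$ are smooth
complex functions of $(\re u,\im u)$. The first order part need not be hyperbolic.
M\'etivier and Rauch \cite{MR} discovered that \eqref{model} is nevertheless well posed
in $H^s$ for $s>\frac d2+1$, provided that the $\alpha_j$ are distinct and the
$b_{j,j}$ are real. They named this effect dispersive stabilization.

Their argument uses only the separation of the $\alpha_j$, and their exponent is that
of symmetric hyperbolic systems. On $\RR^d$ dispersion has a second effect: short waves
cross long ones quickly. The following heuristic computation shows what can be gained.

\begin{exam}
Consider $\D_tu+i\Delta u=b(u)\D_1u$. A packet of frequency $\lambda$ covers a segment
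of length $\approx\lambda$ in unit time. The logarithm of its amplitude changes by an
integral of $\im b(u)$ on this segment. Sobolev norms control the integral of $|u|^2$
and not that of $|u|$. So $b=\re u+i|u|^2$ should be harmless, while $b=u$ should not.
The frequency of the packet changes by an integral of $\nabla\re b(u)$. The part of
$u\in H^s$ at frequency $\mu$ contributes at most $\lambda^{1/2}\mu^{(d+1)/2-s}$. This
is $o(\lambda)$ for all $\mu\le\lambda$ exactly when $s>\frac d2$.
\end{exam}

We prove that both predictions are correct for systems when $d\ge3$.

\begin{theo}\label{th1}
Let the $\alpha_j$ be nonzero and distinct, $d\ge3$ and $s>\frac d2$. If the
coefficients of the $b_{j,j}$ have imaginary part $O(|u|^2)$ at $u=0$, then
\eqref{model} is locally well posed in $H^s$, for data of any size. Otherwise, for data
in a dense $G_\delta$ subset of $H^s$, there is no solution in
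$L^\infty([0,T];H^s)$ for any $T>0$.
\end{theo}

\begin{theo}\label{th2}
The same alternative holds for $d=2$, $s>\frac43$, and for $d=1$, $s>\frac76$. If $d=1$
and the $b_{j,k}$ vanish at $u=0$, it holds for $s>1$.

There are systems \eqref{model}, with distinct nonzero $\alpha_j$, real $b_{j,j}$ and
$b_{j,k}(0,\D_x)=0$, which exhibit norm inflation for $s\le\frac d2$ in any dimension,
for $0\le s<1$ when $d=1$, and for $0\le s<\frac{17}{16}$ when $d=2$.
\end{theo}

Thus the range of $s$ is optimal for $d\ge3$, and the range $s>1$ is optimal up to the
endpoint for $d=1$. For $d=2$ we do not determine the threshold. It lies between
$\frac{17}{16}$ and $\frac43$, so it is not $\frac d2$. Section~\ref{sec2} treats
general second order terms, multiple eigenvalues and the dependence on
$\D_x\overline u$.

The proof starts from the conjugation of \cite{MR}, which removes the nonresonant
terms. The solution is then cut into beams, each with nearly constant group velocity.
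The mass of a beam obeys a local balance law. Testing this law against the mass of
another beam gives a bilinear estimate, which replaces the bound of $\nabla u$ in
$L^\infty$. The nonsymmetric terms of size $|u|^2$ are absorbed by an exponential weight
built from the mass of the long waves.

Several ingredients are borrowed. The physical space approach to bilinear estimates
comes from Planchon and Vega \cite{PV}. Its use for paradifferential flows is due to
Ifrim and Tataru \cite{IT1,IT2}. Exponential weights go back to Doi \cite{Doi}, and the
one dimensional gauge to Hayashi and Ozawa \cite{HO}. Our $L^4$ estimate combines a
Whitney decomposition, as in \cite{TVV}, with a subdivision of the time interval, as in
\cite{Ta}. The obstruction to existence is that of Mizohata \cite{Mi}, see also
\cite{Ch}, and its combination with Baire's theorem is taken from Kondo and Okamoto
\cite{KO1}.

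The closest earlier results are the following. General quadratic terms have been
treated for data with additional decay or summability \cite{KPV,BT,MMT,PT}. For cubic
equations with scalar principal part, the known ranges in $H^s$ are $s>\frac{d+3}2$ for
large data \cite{MMT,PT} and $s>\frac{d+1}2$ for small data \cite{IT1,IT2,IPT}. Apart
from \cite{KPV,BT}, these papers allow quasilinear second order terms, which we do not.
The exponent $\frac d2$ was known for special equations, such as Schr\"odinger maps
with small data \cite{IK}. For the quadratic system of Colin and Colin \cite{CC},
iteration gives lower exponents away from resonance \cite{Hi,HKO}. In the stable
resonant case the best range was $s>\frac{d+1}2$, due to Akase \cite{Ak}. In the
unstable case nonexistence was proved in \cite{KO2} for $s>\frac d2+1$. Finally,
\cite{KO1} gives a necessary and sufficient condition for one equation on the line,
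with a general nonlinearity $F(u,\D_xu)$ and $s>\frac52$.

%=====================================================================
\section{Statement of the results}\label{sec2}

As in \cite{MR}, the system is
\begin{equation}\label{eq}
\D_tu+iA(\D_x)u+B(t,x,u,\D_x)u=0,\qquad u|_{t=0}=h,
\end{equation}
with $u\in\CC^N$, $A=\sum A_{j,k}\D_j\D_k$ and $B=\sum B_j(t,x,u)\D_j$. The matrices
$A_{j,k}$ are constant. The $B_j$ are smooth in $(t,x,\re u,\im u)$, and all their
derivatives are bounded when $t\in[0,1]$ and $u$ is bounded. We call $B$
\emph{autonomous} if it does not depend on $(t,x)$. Put $D=-i\D_x$ and
$\Omega(\xi)=-A(\xi)$, so that $A(\D_x)=\Omega(D)$.

\begin{ass}\label{ass}
For $\xi\ne0$ the matrix $\Omega(\xi)$ is self-adjoint, its eigenvalues
$\omega_1(\xi)<\omega_2(\xi)<\cdots$ have constant multiplicity, and
$\nabla\omega_p(\xi)\ne0$.
\end{ass}

We say that $A$ is \emph{curved} if in addition the Hessians $\omega_p''(\xi)$ are
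invertible. They need not be definite. With $\Pi_p(\xi)$ the spectral projectors, the
\emph{resonant part} of $B$ is
$$
B^\flat(t,x,u,\xi)=\sum_p\Pi_p(\xi)B(t,x,u,\xi)\Pi_p(\xi).
$$
For a matrix $M$, write $\im M=(M-M^*)/2i$.

\begin{defi}
A \emph{symmetrizer} is a family of self-adjoint matrices $S(\xi)$, $\xi\ne0$,
homogeneous of degree $0$ and commuting with $\Omega(\xi)$, such that
$C^{-1}\le S(\xi)\le C$ and, for all $(t,x,\xi)$,
\begin{equation}\label{sym}
\im\big(S(\xi)B^\flat(t,x,u,\xi)\big)=O(|u|^2)\qquad\text{as }u\to0 .
\end{equation}
No regularity in $\xi$ is required. It is \emph{smooth} if $S\in C^\infty(\RR^d\setminus0)$.
\end{defi}

\begin{rem}
For constant multiplicities, the hypothesis of \cite{MR} is that $\im B^\flat=0$ for all
$u$. Then $S=\Id$ is a symmetrizer. If the $\omega_p$ are simple, a symmetrizer exists
if and only if $\im B^\flat=O(|u|^2)$, and one can take $S=\Id$. If $d=1$, every
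symmetrizer is smooth.
\end{rem}

\emph{Well posed in $H^s$} has the following meaning. For every $R$ there is $T>0$ such
that each $h$ with $\|h\|_{H^s}\le R$ has a solution $u\in C^0([0,T];H^s)$. It is the
only solution in $L^\infty([0,T];H^s)$. The map $h\mapsto u$ is bounded and continuous
from this ball to $C^0([0,T];H^s)$, and Lipschitz for the $L^2$ norms. Set
$$
s_d=\max\Big(\frac d2,\ 1+\frac d6\Big),\qquad\text{so that } s_d=\frac d2\text{ for }d\ge3 .
$$

\begin{theo}\label{main}
Suppose that Assumption~\ref{ass} holds and that there is a symmetrizer $S$. Then
\eqref{eq} is well posed in $H^s$ in each of the following cases.

(a) $S$ is smooth, $A$ is curved and $s>s_d$.

(b) $S$ is smooth and $s>\frac d2+1$.

(c) $B$ is autonomous, $B(0,\xi)=0$ and $s>\frac d2+1$.

(d) $B$ is autonomous, $B(0,\xi)=0$, $d=1$ and $s>1$.
\end{theo}

\begin{theo}\label{nec}
Suppose that Assumption~\ref{ass} holds, that $B$ is autonomous and that
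$s>\max(1,\frac d2)$. If there is no symmetrizer, then for $h$ in a dense $G_\delta$
subset of $H^s$, \eqref{eq} has no solution in $L^\infty([0,T];H^s)$ for any $T>0$.
\end{theo}

\begin{cor}
Under Assumption~\ref{ass}, let $B$ be autonomous. Well-posedness in $H^s$ is
equivalent to the existence of a symmetrizer in each of the following situations:
$B(0,\xi)=0$ and $s>\frac d2+1$; $A$ is curved with simple eigenvalues and $s>s_d$;
$B(0,\xi)=0$, $d=1$ and $s>1$.
\end{cor}

Theorems~\ref{th1} and \ref{th2} follow from these statements and from the examples of
Section~\ref{sec6}.

\begin{rem}
The theorem of \cite{MR} also allows smoothly crossing eigenvalues and vanishing group
velocities, for instance $A=0$. These cases are not covered here. For multiple
eigenvalues and $d\ge2$, we do not know whether a nonsmooth symmetrizer suffices outside
case (c).
\end{rem}

If the equation contains a further term $C(t,x,u,\D_x)\overline u$, consider the system
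for $(u,u')$ with matrices
$$
\begin{pmatrix}A&0\\0&-\overline A\end{pmatrix},\qquad
\begin{pmatrix}B&C\\\overline C&\overline B\end{pmatrix},
$$
the coefficients being evaluated at $(u+\overline{u'})/2$. It is invariant under
$(u,u')\mapsto(\overline{u'},\overline u)$, so uniqueness propagates $u'=\overline u$.
Hence Theorem~\ref{main} applies when the doubled system satisfies its hypotheses. So
does Theorem~\ref{nec}, by Remark~\ref{remreal}.

\begin{exam}[The system of \cite{CC}]
For $\CC^d$ valued unknowns and $\alpha\beta\gamma\ne0$, consider
$$
(i\D_t+\alpha\Delta)u=-(\nabla\cdot w)v,\quad
(i\D_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\quad
(i\D_t+\gamma\Delta)w=\nabla(u\cdot\overline v).
$$
In the doubled system the coupling of $w$ with $u$ is self-adjoint. The coupling of $w$
with $\overline v$ is skew-adjoint, and it is resonant only if $\beta+\gamma=0$. If
$\beta+\gamma\ne0$, the problem is therefore well posed for $s>1$, $s>\frac43$,
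$s>\frac d2$ in dimensions $1$, $2$, $d\ge3$. For $\alpha=\gamma$ this improves the range
of \cite{Ak} when $d\ge2$, and removes the auxiliary spaces from the uniqueness
statement. If $\beta+\gamma=0$, then $B^\flat$, which is linear in the unknowns, has
nonreal eigenvalues at $(u,0,0)$ for $u\neq0$. Generic data then have no solution for
$s>\max(1,\frac d2)$.
\end{exam}

%=====================================================================
\section{Basic $L^2$ and bilinear estimates}\label{sec3}

Let $0<T\le1$. The norm of $L^2(\RR^d)$ is $\|\cdot\|$, that of
$L^q([0,T]\times\RR^d)$ is $\|\cdot\|_q$, and that of $L^\infty([0,T];L^2)$ is
$\|\cdot\|_{\infty,2}$. Inside norms, a product of vectors means the product of their
moduli. Write $w^y(t,x)=w(t,x+y)$. The spectrum of a function is the support of its
Fourier transform in $x$.

The letters $\lambda,\mu$ denote dyadic numbers $\ge1$. Fix a smooth radial cut-off
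$0\le\chi_0\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
$P_{\le\mu}=\chi_0(D/\mu)$, $P_1=P_{\le1}$, $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$,
$u_\lambda=P_\lambda u$ and $u_{\le\mu}=P_{\le\mu}u$. The kernels $k_\nu$, tempered
weights and symbols used below are described in Section~\ref{sec7}.

Let $s_*$ be the lower bound for $s$ in the case of Theorem~\ref{main} under
consideration. Fix $r>s_*$ and $0<\eps<\frac14$ such that $s_1:=r-2\eps>s_*$. Let
$$
\theta=\frac{1+2\eps}{1+4\eps}<1,\qquad
\kappa=\kappa(\lambda)=\text{the largest dyadic number}\le\lambda^\theta .
$$

\subsection{The norms and the linear problem}

\begin{defi}
For $\nu>0$, a \emph{$\nu$-front} is a bounded Lipschitz function $\Phi(t,\zeta)\ge0$ on
$[0,T]\times\RR$, of class $C^1$ in $\zeta$, whose density $\phi=\D_\zeta\Phi$ satisfies
\begin{equation}\label{front}
0\le\phi(t,\zeta)\le2\jb{\nu(\zeta-\zeta')}^2\phi(t,\zeta'),\qquad
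|\D_t\Phi|\le\nu\phi+\gamma(t),
\end{equation}
for some bounded $\gamma\ge0$. Its size is $[\Phi]=\sup\Phi+\int_0^T\gamma\,dt$. Set
\begin{align*}
\|w\|_{Y_\nu}^2&=\sup_{|e|=1}\ \inf\big\{[\Phi]:\ \Phi\text{ a $\nu$-front},\
|w(t,x)|^2\le\phi(t,x\cdot e)\big\},\\
\|v\|_{Z_\nu}&=\sup\big\{\|wv\|_2:\ \|w\|_{Y_\nu}\le1\big\}.
\end{align*}
\end{defi}

The norm $Y_\nu$ measures waves slower than $\nu$, and $Z_\nu$ measures faster ones. Once
a direction $e$ is chosen, functions of $\zeta$ are evaluated at $\zeta=x\cdot e$. With
constants $\delta\le\frac1{32}$ and $C_1\ge2$ which depend only on $A$ and are fixed
below, put
$$
\|v\|_{X_\lambda}=\|v\|_{\infty,2}+\lambda^{\frac{1-d}2}\|v\|_{Y_{C_1\lambda}}
+\lambda^{\frac12}\|v\|_{Z_{\delta\lambda}}+\lambda^{\frac{1-s_1}2}\|v\|_4 .
$$
For $\mu\le\lambda$ one has
\begin{equation}\label{bil}
\|wv\|_2\le C\mu^{s_1-\frac12}\lambda^{-\frac12}\|w\|_{X_\mu}\|v\|_{X_\lambda}.
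\end{equation}
When $C_1\mu\le\delta\lambda$ this follows from the definition of $Z_{\delta\lambda}$,
because $s_1>\frac d2$. Otherwise $\mu\approx\lambda$ and it is H\"older's inequality.

The coefficients of the linear problem depend on a function $u$ such that
\begin{equation}\label{coef}
\|u\|_{L^\infty H^r}+\|\D_tu+iA(\D_x)u\|_{L^\infty H^{r-1}}
+\sup_\mu\mu^{r-\frac d2}\|u_\mu\|_{Y_{C_1\mu}}\le K .
\end{equation}
In case (d), we include in \eqref{coef} the bound
$\|\D_tu+iA(\D_x)u\|_{L^\infty L^1}\le K$. In this section, constants $C$ may depend on
$K$, but not on $\lambda$ or $T$. Put
$$
U=u_{\le\kappa},\qquad
\Gamma=1+\big(\kappa^d\jb{\kappa\,\cdot}^{-d-1}\big)*|\nabla U| .
$$
Since $r>\frac d2$, Bernstein's inequalities and \eqref{coef} give
\begin{equation}\label{U}
\begin{gathered}
\|U\|_\infty+\|U\|_{Y_{C_1\kappa}}\le C,\qquad
|\nabla U|+\kappa^{-1}|\nabla^2U|+\lambda^{-1}|\D_tU|\le C\Gamma,\\
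\Gamma(t,x)\le C\jb{\kappa(x-y)}^{d+1}\Gamma(t,y).
\end{gathered}
\end{equation}
Let $J$ be $\Id$ or one of the $P_{\le n}$, with $J=\Id$ in case (d). All estimates are
uniform in $J$. Consider
\begin{equation}\label{lin}
\D_tv+iA(\D_x)v+B(t,x,U,\D_x)Jv=f .
\end{equation}

\begin{theo}\label{thlin}
Let $v\in W^{1,\infty}([0,T];L^2)$ solve \eqref{lin}, with spectrum in the support of the
symbol of $P_\lambda$. Put
$$
m=\|v\|_{\infty,2},\qquad E=T^{\frac12}\big(\|f\|_2+\sup_y\|\Gamma^yv\|_2\big).
$$
In cases (a), (b) and (d),
\begin{equation}\label{linest}
m\le C(\|v(0)\|+E),\qquad \|v\|_{X_\lambda}^2\le C\,m(m+E).
\end{equation}
In case (c) the first inequality holds for $T\le T(K)$.
\end{theo}

The factor $m$ in the second inequality is the source of unconditional uniqueness. For
$\lambda\le\lambda_0(K)$ one has $\|\D_tv\|\le C\|v\|+\|f\|$, and the theorem follows from
Gronwall's lemma and \eqref{triv}. From now on $\lambda\ge\lambda_0(K)$, where $\lambda_0$
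is increased finitely many times. In particular $C_1\kappa\le\delta\lambda$.

\subsection{Beams}

A \emph{beam} of width $\nu\in[\lambda^{1/4},\lambda/32]$ is a function
$z\in W^{1,\infty}([0,T];L^2)$ with spectrum in a ball $|\xi-\xi_0|\le\nu$, where
$\lambda/3\le|\xi_0|\le3\lambda$, which solves
\begin{equation}\label{beam}
\D_tz+i\omega_p(D)z+i\Op(M)z=g .
\end{equation}
Here $M$ is a symbol of order $1$ such that
\begin{equation}\label{imM}
|\D_\xi^\beta\,\im M|\le C_\beta\lambda^{1-|\beta|}|U|^2 .
\end{equation}
Its velocity is $c=\nabla\omega_p(\xi_0)$. For an interval $I\subset[0,T]$, set
$$
\sigma_z(t)=\lambda\int|U|^2|z|\,(k_\lambda*|z|)\,dx+\|z\|\big(\|g\|+\|\Gamma z\|\big),
\qquad
\cE_I(z)=\sup_I\|z\|^2+\int_I\sigma_z\,dt,
$$
and $\cE=\cE_{[0,T]}$.

\begin{lem}[Balance of mass]\label{balance}
Let $z$ be a beam of width $\nu$ and $|e|=1$. Let $W(t,\zeta)$ be real, bounded and
Lipschitz, and suppose that $|W'|=|\D_\zeta W|$ is $\nu$-tempered. For almost all $t$,
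\begin{multline*}
\Big|\frac d{dt}\int W|z|^2-\int\big(\D_tW+(c\cdot e)W'\big)|z|^2\Big|
\le C_A\nu\int|W'||z|^2\\
+C\lambda\int|W||U|^2|z|\,(k_\lambda*|z|)
+C\|W(t)\|_{L^\infty}\|z\|\big(\|g\|+\|\Gamma z\|\big),
\end{multline*}
where $C_A\ge1$ depends only on $A$. The second line is at most
$C\|W(t)\|_{L^\infty}\sigma_z$.
\end{lem}

\begin{proof}
On the spectrum of $z$, write
$\omega_p=\omega_p(\xi_0)+c\cdot(\xi-\xi_0)+\tilde\omega$, where $\tilde\omega$ is the
Taylor remainder multiplied by $\chi_0((\xi-\xi_0)/\nu)$. The affine part produces the
term $(c\cdot e)W'$. The real multiplier $\tilde\omega$ contributes
$i([\tilde\omega(D),W]z,z)$. Its kernel is $O(\nu^2k_\nu)$, with a constant depending only
on $A$, and
\begin{equation}\label{Wdiff}
|W(x)-W(y)|\le4|x-y|\jb{\nu(x-y)}^3|W'(x)W'(y)|^{\frac12}.
\end{equation}
By Schur's test, this contribution is at most $\frac12C_A\nu\int|W'||z|^2$.

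The contribution of $M$ is $-i((W\Op(M)-\Op(M)^*W)z,z)$. With $w=x-y$, the kernel of this
operator is
$$
\big(W(x)-W(y)\big)\check M(x,w)+W(y)\big(\check M(x,w)-\check M(y,w)\big)
+W(y)\big(\check M(y,w)-\check M(y,-w)^*\big).
$$
By \eqref{ker} and \eqref{Wdiff}, the first term gives $C\int|W'||z|^2$, and
$C\le\frac12C_A\nu$ for large $\lambda$. By \eqref{ker} and \eqref{Udiff}, the second gives
$C\|W(t)\|_{L^\infty}\|z\|\|\Gamma z\|$. The last bracket is the inverse Fourier transform of
$2i\,\im M(y,\cdot)$, so it is $O(\lambda|U(y)|^2k_\lambda(w))$ by \eqref{imM}.
\end{proof}

Choose $c_0>0$ such that the velocities of all beams satisfy
$c_0\lambda\le|c|\le\lambda/c_0$. Fix $\delta$ with $(C_A+1)\delta\le c_0/2$, and
$C_1=2+C_A+1/c_0$. If $A$ is curved, take $\delta$ so small that, for some $c_1>0$,
\begin{equation}\label{curv}
|\nabla\omega_p(\xi)-\nabla\omega_p(\xi')|\ge c_1|\xi-\xi'|
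\end{equation}
on every ball of radius $2\delta\lambda$ centered in $\{\lambda/2\le|\xi|\le2\lambda\}$.

\begin{lem}[Energy]\label{energy}
Let $z$ be a beam of width $\delta\lambda$ and $e=c/|c|$. Let $\Phi$ be a $C_1\kappa$-front
with $[\Phi]\le C$ and $\phi\ge|U|^2$. Then
$$
\cE(z)+\lambda\iint\phi|z|^2\le
C\Big(\|z(0)\|^2+\int_0^T\|z\|\big(\|g\|+\|\Gamma z\|\big)dt\Big).
$$
\end{lem}

Such a front exists by \eqref{U}.

\begin{proof}
Take $W=\exp\big(-\Lambda\Phi-\Lambda\int_0^t\gamma\big)$, with $\Lambda\geq1$ to be chosen. Then
$$
e^{-\Lambda[\Phi]}\le W\le1,\qquad W'=-\Lambda\phi W,\qquad \D_tW\le\Lambda C_1\kappa\phi W .
$$
Since $\Phi$ is bounded and $\phi\le C\kappa$ by Lemma~\ref{norms}, one has
$W(x)/W(y)\le1+C(\Lambda)\kappa|x-y|$. For $\lambda\ge\lambda_0(K,\Lambda)$ this is at most
$2\jb{\delta\lambda(x-y)}$, so $\phi W$ is $\delta\lambda$-tempered. Consequently
\begin{equation}\label{cubic}
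\int W|U|^2|z|\,(k_\lambda*|z|)\le C\int\phi W|z|^2
\end{equation}
with $C$ independent of $\Lambda$. Lemma~\ref{balance} gives
$$
\frac d{dt}\int W|z|^2+\Big(\frac{c_0\Lambda}2-C_2\Big)\lambda\int\phi W|z|^2
\le C\|z\|\big(\|g\|+\|\Gamma z\|\big),
$$
with $C_2$ independent of $\Lambda$. Choose $\Lambda=1+4C_2/c_0$ and integrate. The first
term of $\sigma_z$ is then controlled by \eqref{cubic}.
\end{proof}

\begin{lem}[Transversality]\label{transv}
i) A beam of width $\delta\lambda$ satisfies
$$
\lambda^{1-d}\|z\|_{Y_{C_1\lambda}}^2+\lambda\|z\|^2_{Z_{\delta\lambda}}\le C\cE(z).
$$

ii) If two beams $z,z'$ of width $\nu$ have velocities with $|c-c'|\ge4C_A\nu$, then
$$
\|zz'\|^2_{L^2(I\times\RR^d)}\le C\nu^{d-2}\,\cE_I(z)\,\cE_I(z').
$$
\end{lem}

\begin{proof}
For a beam of width $\nu$ and any direction $e$, let $\Phi_z$ be the function \eqref{Phiz}.
It is the integral of $|z|^2$ against a weight to which Lemma~\ref{balance} applies.
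Therefore
\begin{equation}\label{Phit}
|\D_t\Phi_z+(c\cdot e)\phi_z|\le C_A\nu\phi_z+C\sigma_z .
\end{equation}
For $\nu=\delta\lambda$ this shows that $\Phi_z$ is a $C_1\lambda$-front of size at most
$C\cE(z)$. Since $|z|^2\le C\nu^{d-1}\phi_z$, the $Y$ estimate follows.

Let $\|w\|_{Y_{\delta\lambda}}\le1$ and $e=c/|c|$. Choose a $\delta\lambda$-front $\Phi$ with
$[\Phi]\le2$ and $\phi\ge|w|^2$. Lemma~\ref{balance} with $W=\Phi$ gives
$$
\frac d{dt}\int\Phi|z|^2\ge\frac{c_0\lambda}2\int\phi|z|^2-\gamma\|z\|^2-C\sigma_z .
$$
Integration yields the $Z$ estimate.

For ii), take $e=(c'-c)/|c'-c|$ and apply Lemma~\ref{balance} to $z'$ with $W=\Phi_z$. By
\eqref{Phit},
$$
\frac d{dt}\int\Phi_z|z'|^2\ge2C_A\nu\int\phi_z|z'|^2
-C\sigma_z\|z'\|^2-C\sigma_{z'}\|z\|^2 .
$$
Integrate over $I$ and use again $|z|^2\le C\nu^{d-1}\phi_z$.
\end{proof}

\subsection{Reduction to beams}

Let $\tilde\chi$ be a real cut-off at scale $\lambda$, equal to $1$ on
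$\{\lambda/3\le|\xi|\le3\lambda\}$ and supported in $\{\lambda/4\le|\xi|\le4\lambda\}$. Put
$\cB=\tilde\chi(\xi)J(\xi)B(t,x,U,\xi)$ and $\cB^\flat=\sum\Pi_p\cB\Pi_p$. Following
\cite{MR}, introduce the symbol of order $-1$
$$
V=\sum_{p\ne q}\frac{\Pi_p\cB\Pi_q}{\omega_p-\omega_q},\qquad\text{so that}\quad
[\Omega,V]=\cB-\cB^\flat .
$$
Let $\{\chi_\iota\}$ be a partition of unity on $\{\lambda/2\le|\xi|\le2\lambda\}$, obtained by
dilating a fixed finite one, with supports in balls of radius $\delta\lambda$ centered in
this annulus. Let $H=S^{1/2}$, except in case (c) where $H=\Id$. For each $(\iota,p)$ put
$$
Q=\chi_\iota H\Pi_p,\qquad z=z_{\iota,p}=Q(D)\big(v+\Op(V)v\big).
$$

\begin{lem}[Conjugation]\label{conj}
The function $z$ solves \eqref{beam} with $M=H\cB^\flat H^{-1}$ and
$\|g\|\le C(\|f\|+\|\Gamma v\|)$. Except in case (c), it is a beam of width $\delta\lambda$.
Moreover
\begin{equation}\label{recon}
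|z|\le Ck_\lambda*|v|,\qquad
|v|\le C\sum_{\iota,p}k_\lambda*|z_{\iota,p}|+C\lambda^{-1}k_\lambda*|v| .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{lin} reads $\D_tv+i\Omega(D)v+i\Op(\cB)v=f$. The terms $\Op(V)f$,
$\Op(V)\Op(\cB)v$ and, by \eqref{U}, $\Op(\D_tV)v$ have norm $O(\|f\|+\|\Gamma v\|)$. Modulo
errors of this size, Lemma~\ref{comp} gives
$$
(\D_t+i\omega_p(D))z=-i\Op\big(Q(\cB-[\Omega,V])\big)v=-i\Op(Q\cB^\flat)v=-i\Op(M)Q(D)v,
$$
because $Q\cB^\flat=MQ$. Replacing $Q(D)v$ by $z$ costs $O(\|v\|)$. When $H=S^{1/2}$,
$\im M=H^{-1}\im(S\cB^\flat)H^{-1}$, and \eqref{imM} follows from \eqref{sym} and Taylor's
formula in $u$. Finally \eqref{recon} follows from \eqref{ker} and the identity
$\sum H^{-1}(D)z_{\iota,p}=v+\sum\chi_\iota(D)\Op(V)v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thlin}]
Put $\cD=m(m+E)$. We may assume $m>0$. By Lemma~\ref{conj},
\begin{equation}\label{gE}
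T^{\frac12}\Big(\|g\|_2+\sup_y\|\Gamma^yz\|_2+\sup_y\|\Gamma^y(k_\lambda*|z|)\|_2\Big)\le CE .
\end{equation}
By Lemma~\ref{norms}, the norms of $v$ in \eqref{linest} are finite, and the last term of
\eqref{recon} can be absorbed in each of them. So it suffices to estimate each $z$.

\medskip
{\bf a)} \emph{Cases (a), (b), (d).} Lemma~\ref{energy} and \eqref{gE} give
$\|z\|_{\infty,2}\le C(\|v(0)\|+E)$ and $\cE(z)\le C\cD$. Lemma~\ref{transv} gives the $Y$
and $Z$ estimates. It remains to prove
\begin{equation}\label{L4}
\|z\|_4^2\le C\lambda^{s_1-1}\cD .
\end{equation}
In case (b) this is Bernstein's inequality, since $s_1-1>\frac d2$.

\medskip
{\bf b)} \emph{Proof of \eqref{L4} in case (a).} By Bernstein's inequality, the
frequencies $\lesssim\lambda^{1/3}$ of $|z|^2$ contribute $C\lambda^{d/6}m^2$ to
$\|\,|z|^2\|_2$. Fix a dyadic $\nu$ with $\lambda^{1/3}<\nu\le4\delta\lambda$. Decompose
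$z=\sum z_n$, $z_n=\psi_nz$, as in Lemma~\ref{cubes}, at the scale $\delta'\nu$, where
$\delta'$ is a small constant depending on $A$. Each nonzero $z_n$ is a beam of width
$\sqrt d\,\delta'\nu$, with source
$$
g_n=\psi_ng-i[\psi_n,\Op(M)]z .
$$
By Lemma~\ref{cubes}, the first bound in \eqref{Udiff}, and \eqref{gE},
$$
T\sum_n\big(\|g_n\|_2^2+\|\Gamma z_n\|_2^2\big)\le C(\lambda/\nu)^2E^2 .
$$
By the same lemma, \eqref{U} and step a),
$$
\lambda\sum_n\iint|U|^2|z_n|\,(k_\lambda*|z_n|)\le C\lambda\sup_y\|U^yz\|_2^2
\le C\lambda\|z\|_{Z_{\delta\lambda}}^2\le C\cD .
$$
Hence $\int_0^T\sum_n\sigma_{z_n}\le C\lambda\cD/\nu$. Divide $[0,T]$ into at most
$C\lambda\cD/(\nu m^2)$ intervals $I$ such that $\int_I\sum_n\sigma_{z_n}\le m^2$.
Lemma~\ref{balance} with $W=1$ bounds $\sup_I\|z_n\|^2$ by its value at one end of $I$ plus
$C\int_I\sigma_{z_n}$. Therefore $\sum_n\cE_I(z_n)\le Cm^2$.

Only the pairs with $\frac14\le\delta'|n-n'|\le4$ contribute to
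$P_\nu|z|^2=\sum P_\nu(z_n\cdot\overline z_{n'})$. Each $n$ belongs to a bounded number of
them. By \eqref{curv} their velocities differ by at least $c_1\nu/4$, so
Lemma~\ref{transv}~ii) applies if $\delta'$ is small. It gives
$\|P_\nu|z|^2\|_{L^2(I\times\RR^d)}\le C\nu^{(d-2)/2}m^2$. Summing the squares over $I$,
$$
\big\|P_\nu|z|^2\big\|_2^2\le C\lambda\nu^{d-3}m^2\cD\le C\lambda\nu^{d-3}\cD^2 .
$$
The sum over $\nu$ yields $\|z\|_4^2\le C(\lambda^{d/6}+\lambda^{d/2-1})(\log\lambda)\cD$. This
implies \eqref{L4} because $s_1>s_d$.

\medskip
{\bf c)} \emph{Proof of \eqref{L4} in case (d).} Here $\omega_p=\alpha\xi^2$ with
$\alpha\ne0$, and \eqref{beam} is the differential equation
$$
\D_tz-i\alpha\D_x^2z+L(U)\D_xz=g,\qquad |L(U)|\le C|U|,\quad|\im L(U)|\le C|U|^2 .
$$
Since $\D_xU\in L^2([0,T]\times\RR)$, there is $x_0$ with
$\int_0^T|\D_xU(t,x_0)|^2dt\le1$. Define the matrix $G$ by
$\D_xG=\frac i{2\alpha}GL(U)$ and $G(t,x_0)=\Id$. As $\im L(U)$ is bounded in $L^1(\RR)$, the
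matrices $G$ and $G^{-1}$ are bounded. One has $|\D_x^2G|\le C\Gamma$ and
$$
\D_x\big((\D_tG)G^{-1}\big)=\tfrac i{2\alpha}\,G\,\big(L'(U)\D_tU\big)\,G^{-1}.
$$
Modulo a bounded set of $L^1(\RR)$, $\D_tU$ equals $-iA_{1,1}\D_x^2U$. Integrate from $x_0$
to $x$, and integrate this term by parts. The remaining integrand is
$O(|U||\D_xU|+|\D_xU|^2)$, so
$$
|\D_tG(t,x)|\le C\big(1+|\D_xU(t,x)|+|\D_xU(t,x_0)|\big).
$$
Thus $(\D_t-i\alpha\D_x^2)(Gz)=Gg+(\D_tG-i\alpha\D_x^2G)z$ is $O(m+E)$ in $L^1_tL^2_x$. The
Strichartz inequality
$\|y\|_{L^4_tL^\infty_x}\le C(\|y(0)\|+\|(\D_t-i\alpha\D_x^2)y\|_{L^1_tL^2_x})$, see
\cite{Tao}, gives
$\|z\|_4^2\le\|z\|_{\infty,2}\|z\|_{L^2_tL^\infty_x}\le C\cD$.

\medskip
{\bf d)} \emph{Case (c).} The symmetrizer is frozen on cubes of side
$\rho=\lambda^{1/2}$. Now $r-\frac d2>1+2\eps$, so $\Gamma\le C$. Let $e$ be the direction of
$\nabla\omega_p$ at the center of the ball which contains the spectrum of $z$. By
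\eqref{coef} there are $C_1\mu$-fronts $\Phi_\mu$ with $\phi_\mu\ge|u_\mu|^2$ and
$[\Phi_\mu]\le C\mu^{-2-4\eps}$. Put
$$
\Phi=\sum_{\mu\le\kappa}\mu^{2+2\eps}\,\big(\rho\jb{\rho\,\cdot}^{-2}\big)*\Phi_\mu .
$$
This is a $C_1\kappa$-front of bounded size, and $\phi$ satisfies the first inequality of
\eqref{front} with $\nu=\rho$. That inequality for $\phi_\mu$ gives
$$
|u_\mu|^2+\mu^{-2}|\nabla u_\mu|^2\le C\phi_\mu\le C(1+\mu/\rho)\mu^{-2-2\eps}\phi .
$$
Summing separately over $\mu\le\rho$ and $\mu>\rho$, and multiplying $\Phi$ by a constant, we get
\begin{equation}\label{Urough}
|U|^2\le\phi,\qquad \rho\,|U(x)-U(x')|\le C\jb{\rho(x-x')}^2\phi(x')^{\frac12}.
\end{equation}

Decompose $z=\sum z_n$ at the scale $\rho$ and let $M_n(t,x)=M(t,x,\rho n)$. Then
\begin{gather*}
\D_tz_n+i\omega_p(D)z_n+iM_nz_n=g_n,\\
g_n=\psi_ng-i[\psi_n,\Op(M)]z-i(\Op(M)-M_n)z_n .
\end{gather*}
Since $B(0,\xi)=0$, one has $|\D_\xi^\beta M|\le C\lambda^{1-|\beta|}|U|$. So the last term
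is $O(\rho|U|\,k_\rho*|z_n|)$. The commutator is estimated by Lemma~\ref{cubes} and
\eqref{Urough}, the term $|x-x'|$ being absent from \eqref{ker}. As
$\rho^2=\lambda^2/\rho^2=\lambda$, we obtain
$$
\sum_n\|g_n\|^2\le C\|g\|^2+C\lambda\int\phi|z|^2+C\lambda\sum_n\int\phi|z_n|^2
\le C\|g\|^2+C\lambda\sum_n\int\phi|z_n|^2 .
$$
With $H_n=S(\rho n)^{1/2}$, the function $H_nz_n$ is a beam of width $\delta\lambda$ for the
symbol $\tilde\chi(\xi)H_nM_nH_n^{-1}$, uniformly in $n$. Apply Lemma~\ref{energy} to it, with
the front $\Phi$. The finite sum
$\Sigma=\sum_n\big(\|z_n\|_{\infty,2}^2+\lambda\iint\phi|z_n|^2\big)$ then satisfies
$$
\Sigma\le C\big(\|v(0)\|^2+E^2+T\Sigma\big).
$$
For small $T$ this gives $\|z\|_{\infty,2}\le C(\|v(0)\|+E)$.
\end{proof}

%=====================================================================
\section{Sobolev estimates and the nonlinear problem}\label{sec4}

Write $F(u)=B(t,x,u,\D_x)u$. Since $r>\max(1,\frac d2)$, the standard product and
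composition estimates show that $F$ maps bounded sets of $H^r$ to bounded sets of
$H^{r-1}$. In case (d) it also maps them to bounded sets of $L^1$. We study
\begin{equation}\label{eqJ}
\D_tu+iA(\D_x)u+JF(u)=0 .
\end{equation}
Given $u$, put $B_{(\lambda)}=B(t,x,u_{\le\kappa(\lambda)},\D_x)$ and
\begin{gather*}
\cR'_\lambda(w)=\sum_\mu\mu\sup_y\|u_\mu^yw_\lambda\|_2,\qquad
\cR''_\lambda(w)=\lambda\sum_{\mu\ge\lambda^\theta/8}\sup_y\|u_\mu^yw_\lambda\|_2,\\
\cR_\lambda(w)=\|w_\lambda\|_2+\cR'_\lambda(w)+\cR''_\lambda(w).
\end{gather*}
A derivative of order $j$ of $u_\mu$ is bounded by $C\mu^jk_\mu*|u_\mu|$. By Minkowski's
inequality, the suprema in $y$ therefore also control products of derivatives of $u_\mu$ and
$w_\lambda$. In particular $\sup_y\|\Gamma^yw_\lambda\|_2\le C\cR_\lambda(w)$.

\begin{lem}[Paralinearization]\label{para}
Let $u,w\in L^\infty([0,T];H^r)$ with $r>\max(1,\frac d2)$, and let $\theta\in(0,1)$. No
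symmetry of $B$ is assumed. For every $L$, with constants depending on $\|u\|_\infty$,
\begin{gather}
\|P_\lambda JF(u)-B_{(\lambda)}Ju_\lambda\|_2\le
C_L\sum_\mu\min\big(1,(\mu/\lambda)^L\big)\cR_\mu(u),\label{para1}\\
\sum_\lambda\|P_\lambda JB(t,x,u,\D_x)w-B_{(\lambda)}Jw_\lambda\|_2^2\le
C\sum_\lambda\cR_\lambda(w)^2+C\Big(\sum_\lambda\cR''_\lambda(w)\Big)^2.\label{para2}
\end{gather}
\end{lem}

\begin{proof}
{\bf a)} We first show that
\begin{equation}\label{para3}
\Big\|P_\lambda J\sum_\mu B_{(\mu)}w_\mu-B_{(\lambda)}Jw_\lambda\Big\|_2\le
C\!\!\sum_{\lambda/4\le\mu\le4\lambda}\!\!\cR_\mu(w)+C_L\sum_\mu(\lambda+\mu)^{-L}\|w_\mu\|_2 .
\end{equation}
The derivatives of order $j$ of the coefficients of $B_{(\mu)}$ are $O(\mu^{\theta j})$. If
$\mu\notin[\lambda/4,4\lambda]$, only their frequencies $\gtrsim\lambda+\mu$ contribute to
$P_\lambda B_{(\mu)}w_\mu$. As $\theta<1$, this gives the last sum. For the other $\mu$, write
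$$
P_\lambda JB_{(\mu)}w_\mu=B_{(\lambda)}P_\lambda Jw_\mu+[P_\lambda J,B_{(\mu)}]w_\mu
+(B_{(\mu)}-B_{(\lambda)})P_\lambda Jw_\mu .
$$
The first terms add up to $B_{(\lambda)}Jw_\lambda$. The kernel of $P_\lambda J$ is
$O(k_\lambda)$, so the mean value formula bounds the commutator by
$C(\|w_\mu\|_2+\cR'_\mu(w))$. The last term involves only frequencies $\ge\mu^\theta/8$ of
$u$, and is $O(\cR''_\mu(w))$.

{\bf b)} The $L^2$ norm of
$B(t,x,u,\D_x)w-\sum B_{(\mu)}w_\mu=\sum(B(t,x,u,\D_x)-B_{(\mu)})w_\mu$ is at most
$C\sum\cR''_\mu(w)$. With \eqref{para3} this proves \eqref{para2}.

{\bf c)} Use Meyer's telescoping series \cite{Me},
$F(u)=\sum(F(u_{\le\mu})-F(u_{\le\mu/2}))$, with $u_{\le1/2}=0$. It converges in $L^2$ and
gives $F(u)=\sum B_{(\mu)}u_\mu+\sum G_\mu$, where, omitting $(t,x)$,
$$
G_\mu=\big(B(u_{\le\mu},\D_x)-B_{(\mu)}\big)u_\mu
+\big(B(u_{\le\mu},\D_x)-B(u_{\le\mu/2},\D_x)\big)u_{\le\mu/2}.
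$$
These two terms are real bilinear expressions in
$(u_{\le\mu}-u_{\le\kappa(\mu)},\nabla u_\mu)$ and in $(u_\mu,\nabla u_{\le\mu/2})$. The
derivatives of order $j$ of their coefficients are $O(\mu^j)$. Hence
$\|\D_x^\beta G_\mu\|_2\le C_\beta\mu^{|\beta|}\cR_\mu(u)$ for all $\beta$, and
$\|P_\lambda G_\mu\|_2\le C_L\min(1,(\mu/\lambda)^L)\cR_\mu(u)$. With \eqref{para3} this proves
\eqref{para1}.
\end{proof}

\begin{lem}\label{mult}
If $\|u_\mu\|_{X_\mu}\le R\mu^{a-r}$ for all $\mu$, with $0\le a\le\frac12$, then
$$
\cR'_\lambda(w)+\cR''_\lambda(w)\le CR\lambda^{a-\eps}\|w_\lambda\|_{X_\lambda}.
$$
\end{lem}

\begin{proof}
By \eqref{bil} and translation invariance,
$$
\|u_\mu^yw_\lambda\|_2\le CR\|w_\lambda\|_{X_\lambda}\times
\begin{cases}
\mu^{a-\frac12-2\eps}\lambda^{-\frac12},&\mu\le\lambda,\\
\mu^{a-r-\frac12}\lambda^{s_1-\frac12},&\mu>\lambda .
\end{cases}
$$
Since $2\eps<\frac12$ and $r>1$, the sum defining $\cR'_\lambda$ is $O(\lambda^{a-2\eps})$. The
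terms $\mu>\lambda$ of $\cR''_\lambda$ are smaller. The others add up to
$O(\lambda^{a+\frac12-\theta(\frac12+2\eps)})=O(\lambda^{a-\eps})$.
\end{proof}

The next result concerns every bounded solution, however it was constructed.

\begin{prop}\label{auto}
Let $u$ solve \eqref{eqJ} with $\|u\|_{L^\infty([0,T];H^r)}\le R$. Then \eqref{coef} holds
with $K=K(R)$. In cases (a), (b), (d), $\|u_\lambda\|_{X_\lambda}\le C(R)\lambda^{-r}$.
\end{prop}

\begin{proof}
First apply Theorem~\ref{thlin} to $v=u_\lambda$, with $B=0$, $U=0$ and
$f=-P_\lambda JF(u)$. In case (c), use case (b) of that theorem, which holds for $B=0$. Here
$m\le C\lambda^{-r}$ and $E\le C\lambda^{1-r}$. We obtain
\begin{equation}\label{iter}
\|u_\lambda\|_{X_\lambda}\le C\lambda^{a-r}
\end{equation}
with $a=\frac12$. In particular $\|u_\mu\|_{Y_{C_1\mu}}\le C\mu^{d/2-r}$, which proves
\eqref{coef}.

Suppose that \eqref{iter} holds for some $a\le\frac12$. By Lemma~\ref{mult},
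$\cR_\mu(u)\le C\mu^{-r}(1+\mu^{2a-\eps})$. Now view $u_\lambda$ as a solution of \eqref{lin}
with the true coefficients. Since $2a<r$, \eqref{para1} gives
$E\le C\lambda^{-r}(1+\lambda^{2a-\eps})$. We still have $m\le C\lambda^{-r}$. So the second
inequality of \eqref{linest} gives \eqref{iter} with $a$ replaced by
$\max(0,a-\eps/2)$. Finitely many steps lead to $a=0$.
\end{proof}

In case (c), from now on, $X_\lambda$ stands for $L^\infty([0,T];L^2)$. Let $u$ be as in
Proposition~\ref{auto}, and let $w\in L^\infty([0,T];H^r)$. In all four cases,
\begin{equation}\label{three}
\cR_\lambda(w)\le C\|w_\lambda\|_{X_\lambda},\qquad
\sum_\lambda\cR''_\lambda(w)+\|w\nabla u\|_2\le
C\Big(\sum_\lambda\|w_\lambda\|_{X_\lambda}^2\Big)^{\frac12}.
\end{equation}
In cases (a), (b), (d) this is Lemma~\ref{mult} with $a=0$, since
$\|w\nabla u\|_2\le C\sum\cR'_\lambda(w)$. In case (c) it follows from
$\|u_\mu\|_\infty\le C\mu^{-1-2\eps}$ and $\theta(1+2\eps)>1$.

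\begin{prop}\label{sob}
Let $s>r$. For every $R$ there are $T_0>0$ and $C$ with the following properties. Let
$T\le T_0$, and let $u,\tilde u$ solve \eqref{eqJ} with multipliers $J,\tilde J$ and with
norms at most $R$ in $L^\infty([0,T];H^r)$.

i) For all positive weights with $\sqrt2\le\beta_{2\lambda}/\beta_\lambda\le2^{s+2}$,
$$
\sum_\lambda\beta_\lambda^2\|u_\lambda\|_{\infty,2}^2\le
C\sum_\lambda\beta_\lambda^2\|u_\lambda(0)\|^2 .
$$

ii) $\|u-\tilde u\|_{\infty,2}\le
C\big(\|u(0)-\tilde u(0)\|+\|(J-\tilde J)F(\tilde u)\|_2\big)$.
\end{prop}

\begin{proof}
Theorem~\ref{thlin}, \eqref{para1} and \eqref{three} give
$$
\|u_\lambda\|_{X_\lambda}\le C\|u_\lambda(0)\|+
CT^{\frac12}\sum_\mu\min\big(1,(\mu/\lambda)^L\big)\|u_\mu\|_{X_\mu}.
$$
Take $L>s+3$. By Schur's test, the last term can be absorbed in the weighted $\ell^2$ norm
when $T$ is small, provided that this norm is finite. It is finite for the weights
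$\min(\beta_\lambda,n\lambda^{1/2})$, because $\|u_\lambda\|_{X_\lambda}\le C\lambda^{-r}$. They
obey the same ratio condition, and $n\to\infty$ gives i).

The difference $w=u-\tilde u$ solves
$$
\D_tw+iA(\D_x)w+JB(u,\D_x)w
=-J\big(B(u,\D_x)-B(\tilde u,\D_x)\big)\tilde u-(J-\tilde J)F(\tilde u).
$$
The first term on the right has $L^2$ norm $O(\|w\nabla\tilde u\|_2)$. The quantity
$\Sigma=(\sum\|w_\lambda\|^2_{X_\lambda})^{1/2}$ is finite by Proposition~\ref{auto}.
Theorem~\ref{thlin}, \eqref{para2} and \eqref{three}, the latter for both $u$ and $\tilde u$,
give
$$
\Sigma\le C\big(\|w(0)\|+T^{\frac12}\Sigma+\|(J-\tilde J)F(\tilde u)\|_2\big).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $r$ with $s_*<r<s$. Uniqueness and the Lipschitz estimate follow from
Proposition~\ref{sob}~ii), applied on successive time intervals.

(i) \emph{Existence in cases (a), (b), (c).} Let $\|h\|_{H^s}\le R$. Let $u^n$ solve
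\eqref{eqJ} with $J=P_{\le n}$ and data $P_{\le n}h$. This is an ordinary differential
equation in the space of $L^2$ functions with spectrum in $\{|\xi|\le2n\}$. As long as
$\|u^n\|_{H^r}\le R+1$ and $t\le T_0(R+1)$, Proposition~\ref{sob}~i) with
$\beta_\lambda=\lambda^s$ bounds $u^n$ in $H^s$ by $C(R)$. The equation then gives
$\|u^n(t)-u^n(0)\|_{H^{s-2}}\le C(R)t$. By interpolation,
$\|u^n(t)-u^n(0)\|_{H^r}\le\frac12$ for $t\le T(R)$. Hence $u^n$ exists on $[0,T(R)]$ and is
bounded in $H^s$ there.

Since $F(u^n)$ is bounded in $H^{s-1}$ and $s>1$, Proposition~\ref{sob}~ii) shows that $u^n$
is a Cauchy sequence in $C^0([0,T];L^2)$. The limit belongs to $L^\infty([0,T];H^s)$ and
solves \eqref{eq}.

(ii) \emph{Existence in case (d).} Let $u^n$ be instead the maximal $H^{s+2}$ solution of
\eqref{eq} with data $P_{\le n}h$, given by case (b). Proposition~\ref{sob}~i) with
$\beta_\lambda=\lambda^{s+2}$ prevents its blow up as long as $\|u^n\|_{H^r}\le R+1$ and
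$t\le T_0(R+1)$. The rest of the argument is unchanged.

(iii) \emph{Continuity.} For a compact set of data in $H^s$, there are weights
$\beta_\lambda$ as in Proposition~\ref{sob}, with $\beta_\lambda/\lambda^s\to\infty$, such that
$\sum\beta_\lambda^2\|h_\lambda\|^2$ is bounded on this set. Then $u_{\le\mu}\to u$ in
$L^\infty([0,T];H^s)$, uniformly on the set. Each $u_{\le\mu}$ is continuous in $t$ and, by
the $L^2$ estimate, in $h$. So $u\in C^0([0,T];H^s)$ and it depends continuously on $h$.
\end{proof}

%=====================================================================
\section{Necessity of the symmetrizer}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $\mathcal F_n$ be the set of $h\in H^s$ which have a solution of norm at most $n$ in
$L^\infty([0,1/n];H^s)$. A sequence of such solutions is uniformly Lipschitz with values in
$H^{s-2}$. So a subsequence converges weakly and locally uniformly, and the limit is a
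solution. Thus $\mathcal F_n$ is closed. By Baire's theorem, it suffices to construct a
symmetrizer when some $\mathcal F_n$ contains a ball. Let $\eta$ be its radius. We may assume
that its center $h_*$ belongs to $C_0^\infty$.

\medskip
{\bf a)} \emph{A transport equation.} Fix $p$ and $|\xi_0|=1$. Put $\Pi=\Pi_p(\xi_0)$ and
$c=\nabla\omega_p(\xi_0)$. Let $L(w)$ be the restriction of $\Pi B(w,\xi_0)$ to the range of
$\Pi$. Take $h_0,a\in C_0^\infty$ with $\|h_0\|_{H^s}\le\eta/2$, $a=\Pi a$ and $\|a\|=\eta/8$.
For large $\lambda$, the datum
$$
h_*+h_0+\lambda^{-s}e^{i\lambda x\cdot\xi_0}a
$$
belongs to $\mathcal F_n$. Let $u$ be a corresponding solution, $U=u_{\le\kappa}$ with any fixed
$\theta\in(0,1)$, and
$$
b^\lambda(\tau,x)=\lambda^se^{-i\lambda x\cdot\xi_0+i\lambda\tau\omega_p(\xi_0)}
u_\lambda(\tau/\lambda,x),\qquad0\le\tau\le\tau_0 .
$$
Then $\|b^\lambda(\tau)\|\le2^sn$ and $b^\lambda(0)\rightharpoonup a$. By interpolation between
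$H^{s-2}$ and $H^s$, $U(\tau/\lambda)\to h_*+h_0$ uniformly. Also $\|\nabla U\|_\infty=o(\lambda)$.

On the time interval $[0,\tau_0/\lambda]$, Bernstein's inequality gives
$\cR_\mu(u)\le C(\tau_0/\lambda)^{1/2}\mu^{1-s-\eps'}$ for some $\eps'>0$. Hence, by
\eqref{para1},
\begin{multline*}
\D_\tau b^\lambda+i\lambda\big(\Omega(\xi_0)-\omega_p(\xi_0)\big)b^\lambda
+\sum_j\D_{\xi_j}\Omega(\xi_0)\D_jb^\lambda+iB(U,\xi_0)b^\lambda\\
+\lambda^{-1}\big(i\Omega(D)+B(U,\D_x)\big)b^\lambda=O(\lambda^{-\eps'})
\quad\text{in }L^2([0,\tau_0]\times\RR^d).
\end{multline*}
Let $b$ be a weak limit of a subsequence. Dividing by $\lambda$ shows that $b=\Pi b$. Next
multiply by $\Pi$, which kills the large term, and use $\Pi\,\D_{\xi_j}\Omega\,\Pi=c_j\Pi$. This
gives
$$
\D_\tau b+c\cdot\nabla b+iL(h_*+h_0)b=0,\qquad b(0)=a,\qquad\|b(\tau)\|\le C_*\|a\|,
$$
where $C_*=2^{s+3}n/\eta$.

Choose a half line $x_0+\tau c$, $\tau\ge0$, which misses the support of $h_*$, and let $a$
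concentrate at $x_0$. Given $w\in C_0^\infty((0,\infty);\CC^N)$, take for $h_0$ the product of
$w(\tau)$ and a fixed cut-off in the variables orthogonal to $c$. We conclude that the
solution of
\begin{equation}\label{ode}
G'(\tau)=-iL(w(\tau))G(\tau),\qquad G(0)=\Id,
\end{equation}
satisfies $|G(\tau)|\le C_*$ for all $\tau\ge0$, whenever $\|w\|_{H^\ell}$ is small enough. Here
$\ell\ge s$ is a fixed integer. The bound $C_*$ does not depend on $p$ or $\xi_0$.

\medskip
{\bf b)} \emph{A compact group.} Write $L(w)=L_0+L_1(w)+O(|w|^2)$, with $L_1$ real linear. Let
$\cG$ be the set of limits of matrices $G(\tau_j)$, for controls $w_j\in C_0^\infty((0,\tau_j))$
which tend to $0$ in $H^\ell$. It is closed and bounded by $C_*$. It is stable under products,
by concatenation of controls.

The control $w=0$ shows that $e^{-i\tau L_0}$ is bounded for $\tau\ge0$. Changing $\xi_0$ into
$-\xi_0$ changes $L_0$ into $-L_0$. So $L_0$ is diagonalizable with real eigenvalues, and
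$e^{-i\tau L_0}$ returns arbitrarily close to $\Id$ at arbitrarily large times. It follows that
$e^{-i\tau L_0}\in\cG$ for all real $\tau$.

Let $w_0\in\CC^N$, and let $\varphi\in C_0^\infty((0,1))$ be real. Use the control
$j^{-1}\varphi(\tau)w_0$, and wait until a time $\tau\ge1$ at which
$e^{-i\tau L_0}=\Id+O(j^{-2})$. At that time,
$$
G=\Id-\frac ij\,L_\varphi+O(j^{-2}),\qquad
L_\varphi=\int\varphi(\tau)e^{i\tau L_0}L_1(w_0)e^{-i\tau L_0}d\tau .
$$
Repeating this $j$ times gives a control of norm $O(j^{-1/2})$ in $H^\ell$. Hence
$e^{-iL_\varphi}\in\cG$. Letting $\varphi$ tend to the Dirac mass at $0$ gives
$e^{-iL_1(w_0)}\in\cG$.

So $\cG$ contains the closed group generated by all the $e^{-i\tau L_0}$ and $e^{-iL_1(w_0)}$,
and this group is compact. Let $S_p(\xi_0)$ be the average of $g^*g$ for its Haar measure. Then
$C_*^{-2}\le S_p\le C_*^2$, and $g^*S_pg=S_p$ on the group. Differentiation shows that $S_pL_0$
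and $S_pL_1(w_0)$ are self-adjoint. The direct sum of the $S_p$ is a symmetrizer.
\end{proof}

\begin{rem}\label{remreal}
For a doubled system, apply Baire's theorem in the real subspace $u'=\overline u$, and take
$h_*$, $h_0$, $w_0$ in this subspace. Add to the oscillating datum its image by
$(u,u')\mapsto(\overline{u'},\overline u)$. This term oscillates at $-\lambda\xi_0$ and does not
change the weak limit of $b^\lambda(0)$. The coefficients depend only on
$(u+\overline{u'})/2$, so these $w_0$ give all the values of $L_1$.
\end{rem}

%=====================================================================
\section{Lower bounds for the regularity}\label{sec6}

The systems below are triangular, so Schwartz data have global smooth solutions. \emph{Norm
inflation} in $H^s$ means that there are Schwartz data tending to $0$ in $H^s$ whose solutions
are unbounded in $C^0([0,T];H^s)$ for every $T>0$.

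\begin{prop}
The system
$$
\D_tu+i\Delta u=0,\qquad\D_tw-i\Delta w=0,\qquad\D_tv+2i\Delta v=\D_1G(uw)
$$
with $G(\zeta)=\exp(\zeta^2)$ exhibits norm inflation for all $s\le\frac d2$. For a given
$s<\frac d2$, one can also take $G(\zeta)=\zeta^k$ with $k$ large.
\end{prop}

\begin{proof}
Take $v(0)=0$ and $u(0)=w(0)=\ell^{-2/3}\sum_{j=1}^\ell\exp(-4^j|x|^2)$. The $H^{d/2}$ norm is
$O(\ell^{-1/6})$, and $w=\overline u$. Let $t_\ell=c\,4^{-\ell}$ with $c$ small. The explicit
Gaussian solutions show that, for $t\le t_\ell$, one has $|u|\ge\frac12\ell^{1/3}$ on
$\{|x|\le c\,2^{-\ell}\}$ and $|u|\le C$ on $\{|x|\ge1\}$. Let $\varphi\in C_0^\infty$ be real and
equal to $x_1$ on the unit ball. Then
$$
\Big|(v(t_\ell),\varphi)+2i\int_0^{t_\ell}(v,\Delta\varphi)dt\Big|
=\Big|\int_0^{t_\ell}\!\!\int G(|u|^2)\D_1\varphi\Big|
\ge c'\,2^{-(d+2)\ell}e^{\ell^{4/3}/16}-C\to\infty .
$$
For $G(\zeta)=\zeta^k$, use the data $\mu^a\exp(-\mu^2|x|^2)$ with
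$0<a<\frac d2-\max(s,0)$. The lower bound becomes $c'\mu^{2ka-d-2}-C$.
\end{proof}

In low dimension the obstruction is a resonance between waves of equal group velocity. For
$d=1$ its effect is known, see \cite{Hi}. For $d=2$ it becomes harmful above $H^1$ when a long
wave acts as a waveguide and stops the transverse spreading.

\begin{prop}
The system
\begin{gather*}
\D_tw+3i\Delta w=0,\qquad\D_tu+2i\Delta u=2(\re w)\D_1u,\\
\D_tv+i\Delta v=8(\re w)\D_1v+\D_1(u^2)
\end{gather*}
exhibits norm inflation for $0\le s<1$ if $d=1$, and for $0\le s<\frac{17}{16}$ if $d=2$.
\end{prop}

\begin{proof}
Let $d=2$, with coordinates $(x,y)$. For small $\eta>0$ and large $\lambda$, put
$$
R=\lambda^\eta,\quad\beta=\lambda^{-\frac12}R^{-3},\quad\rho=(\lambda\beta)^{\frac14}\ge1,\qquad
w(0)=\beta y^2\chi_0\big(x/(10\lambda)\big)\chi_0(y/(2R)).
$$
Every Sobolev norm of $w(0)$ is $O(R^{-1/2})$, and every Sobolev norm of $\Delta^Lw(0)$ is
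$O(R^{-2L})$. Taylor's formula in $t\in[0,1]$ then shows that
$w=\beta(y^2-6it)+O(\lambda^{-\infty})$, with all spatial derivatives, on the rectangle
$|x|\le5\lambda$, $|y|\le R$.

Let $f,g$ solve $\D_tf+2i\D_x^2f=0$ and $\D_tg+i\D_x^2g=0$, with $f(0)=g(0)=e^{-x^2}$. With
$\vartheta=\lambda x+2\lambda^2t+2\rho^2t$, set
$$
u^\sharp=\rho^{\frac12}e^{i\vartheta}e^{-\rho^2y^2/2}f(t,x+4\lambda t),\qquad
\psi=\rho^{\frac12}e^{2i\vartheta}e^{-2\rho^2y^2}g(t,x+4\lambda t).
$$
They are bounded in $L^2$ and negligible outside the rectangle. Since $\rho^4=\lambda\beta$,
$$
(\D_t+2i\Delta-2i\lambda\beta y^2)u^\sharp=0,\qquad(\D_t+i\Delta-16i\lambda\beta y^2)\psi=0 .
$$
So $u^\sharp$ solves the equation for $u$ up to an error $O(\beta)$ in $L^2$. Take
$u(0)=\varrho\,u^\sharp(0)$ with $\varrho=\lambda^{-s}/\log\lambda$, and $v(0)=0$. The data tend to
$0$ in $H^s$. The $L^2$ energy estimate gives $\|u-\varrho u^\sharp\|=o(\varrho)$.

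Let $\psi_1=\D_t\psi+i\Delta\psi-8\D_x((\re w)\psi)$. All the $x$ derivatives of
$e^{-2i\lambda x}\psi$ and $e^{-2i\lambda x}\psi_1$ are bounded in $L^2$. Hence $\psi$ and $\psi_1$
are $O(\lambda^{-s})$ in $H^{-s}$. From
$\frac d{dt}(v,\psi)=(v,\psi_1)-(u^2,\D_x\psi)$ we deduce
$$
\Big|\int_0^{t_0}(u^2,\D_x\psi)\,dt\Big|\le C\lambda^{-s}\sup_{t\le t_0}\|v(t)\|_{H^s}.
$$
As $|\D_x\psi|\le C\lambda\rho^{1/2}$, the left side equals
$$
\varrho^2\lambda\rho^{\frac12}\Big(2\sqrt{\pi/3}\,\Big|\int_0^{t_0}\!\!\int f^2\overline g\,dx\,dt\Big|+o(1)\Big).
$$
The double integral is nonzero for small $t_0>0$. Therefore
$\sup_{t\le t_0}\|v\|_{H^s}\ge c\lambda^{1-s}\rho^{1/2}(\log\lambda)^{-2}$, with
$\rho^{1/2}=\lambda^{1/16-3\eta/8}$. This tends to infinity if $s<\frac{17}{16}$ and $\eta$ is
small.

For $d=1$, take $w=0$ and $\vartheta=\lambda x+2\lambda^2t$, and omit the factors containing $y$ or
$\rho$. The lower bound is $c\lambda^{1-s}(\log\lambda)^{-2}$.
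\end{proof}

%=====================================================================
\section{Handbook of kernels and fronts}\label{sec7}

\subsection{Kernels and symbols}

Put $k_\nu(y)=\nu^d\jb{\nu y}^{-L}$, with $L$ large depending on $d$. A multiplier supported in a
ball of radius $O(\nu)$, whose derivatives of order $j$ are $O(\nu^{-j})$, has a kernel
$O(k_\nu)$. This is true for every $L$, so fixed powers of $\jb{\nu y}$ can be absorbed. In
particular $|z|\le Ck_\nu*|z|$ and $|z|^2\le Ck_\nu*|z|^2$ when the spectrum of $z$ lies in such a
ball.

A function $\varphi\ge0$ is \emph{$\nu$-tempered} if
$\varphi(x)\le4\jb{\nu(x-y)}^3\varphi(y)$ for all $x,y$. For $\nu'\ge\nu$, convolution with
$k_{\nu'}$ is then bounded on $L^2(\varphi\,dx)$, with a norm depending only on $d$. By \eqref{U},
convolution with $k_\lambda$ is also bounded on $L^2(\Gamma^2dx)$.

A \emph{symbol of order $j$} is a matrix $M=\mathsf M(t,x,U(t,x),\xi)$, supported in
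$\lambda/4\le|\xi|\le4\lambda$, such that
$\D_{t,x,u}^{\beta'}\D_\xi^\beta\mathsf M=O(\lambda^{j-|\beta|})$ for bounded $u$. Omitting $t$, let
$\check M(x,\cdot)$ be its inverse Fourier transform in $\xi$, and
$\Op(M)v(x)=\int\check M(x,x-y)v(y)dy$. Then
\begin{equation}\label{ker}
\begin{gathered}
|\check M(x,w)|\le C\lambda^jk_\lambda(w),\qquad
|\check M(x,w)-\check M(x',w)|\le C\lambda^j\,\mathsf d(x,x')\,k_\lambda(w),\\
\mathsf d(x,x')=|x-x'|+|U(x)-U(x')| .
\end{gathered}
\end{equation}
The term $|x-x'|$ can be dropped if $\mathsf M$ does not depend on $x$. By \eqref{U},
\begin{equation}\label{Udiff}
\mathsf d(x,x')\le C|x-x'|\int_0^1\Gamma\big(x'+\tau(x-x')\big)d\tau
\le C|x-x'|\jb{\lambda(x-x')}^{d+1}\Gamma(x).
\end{equation}

\begin{lem}[Composition]\label{comp}
Let $M$ and $Q(\xi)$ be symbols of orders $j$ and $j'$. Then $\Op(M)Q(D)=\Op(MQ)$ and
$$
\|Q(D)\Op(M)v-\Op(QM)v\|\le C\lambda^{j+j'-1}\|\Gamma v\| .
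$$
\end{lem}

\begin{proof}
The first identity is immediate. The difference equals
$$
\iint\check Q(x-x')\big(\check M(x',x'-y)-\check M(x,x'-y)\big)v(y)\,dy\,dx' .
$$
By \eqref{ker} and \eqref{Udiff} it is $O(\lambda^{j+j'-1}\Gamma\,k_\lambda*|v|)$.
\end{proof}

\begin{lem}[Cubes]\label{cubes}
Fix a real $\psi\in C_0^\infty((-1,1)^d)$ with $\sum_{n\in\ZZ^d}\psi(\cdot-n)=1$. At the scale
$\nu$, put $\psi_n=\psi(D/\nu-n)$. For a $\nu$-tempered $\varphi$ and a symbol $M$ of order $1$,
\begin{gather*}
\sum_n|\psi_nz|^2\le Ck_\nu*|z|^2,\qquad\int\varphi|z|^2\le C\sum_n\int\varphi|\psi_nz|^2,\\
\sum_n\big|[\psi_n,\Op(M)]z\big|^2(x)\le
C\lambda^2\int k_\nu(x-x')\,\mathsf d(x,x')^2\,(k_\lambda*|z|)^2(x')\,dx' .
\end{gather*}
\end{lem}

\begin{proof}
For any function $R$,
$$
\sum_n\Big|\int e^{i\nu n\cdot y}\nu^d\check\psi(\nu y)R(y)dy\Big|^2\le C\int k_\nu|R|^2 .
$$
Indeed, after scaling to $\nu=1$, these integrals are the Fourier coefficients of the
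periodization of $\check\psi R$. The bound follows from Parseval's identity and the
Cauchy-Schwarz inequality. The choice $R(y)=z(x-y)$ gives the first estimate. The choice
$$
R(y)=\int\big(\check M(x-y,w)-\check M(x,w)\big)z(x-y-w)\,dw
$$
gives the third. For the second, we may assume $\varphi>0$. Write
$(z,w)=\sum(\psi_nz,\tilde\psi_nw)$, where the cut-off $\tilde\psi$ equals $1$ on the support of
$\psi$. Apply the first estimate to the $\tilde\psi_nw$, with the tempered weight $1/\varphi$, and
conclude by duality.
\end{proof}

\subsection{Fronts}

\begin{lem}\label{norms}
The density of a $\nu$-front satisfies $\phi\le2\nu[\Phi]$. The norm $Y_\nu$ is nonincreasing in
$\nu$. The norms $Y_\nu$ and $Z_\nu$ satisfy the triangle inequality, are translation invariant,
and increase with the modulus of the function. For $0\le k\in L^1$, the norm of $k*|w|$ is at most
$\|k\|_{L^1}$ times that of $w$.
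\end{lem}

\begin{proof}
By \eqref{front}, $\phi(\zeta')\ge\phi(\zeta)/4$ for $|\zeta-\zeta'|\le1/\nu$. Integration gives the
first claim. A $\nu$-front is a $\nu'$-front for $\nu'\ge\nu$. Positive combinations and averages
of translates of fronts are fronts, and the size is subadditive. The properties of $Y_\nu$ then
follow from the inequalities $|w+w'|^2\le(1+a)|w|^2+(1+a^{-1})|w'|^2$ and
$(k*|w|)^2\le\|k\|_{L^1}\,k*|w|^2$. Those of $Z_\nu$ follow from Minkowski's inequality.
\end{proof}

Let $\Theta(\tau)=\int_{-\infty}^\tau\jb{\tau'}^{-2}d\tau'$. For $z\in W^{1,\infty}([0,T];L^2)$ with
spectrum in a ball of radius $O(\nu)$, and for $|e|=1$, put
\begin{equation}\label{Phiz}
\Phi_z(t,\zeta)=\int\Theta\big(\nu(\zeta-y\cdot e)\big)|z(t,y)|^2dy,\qquad\phi_z=\D_\zeta\Phi_z .
\end{equation}
Then $0\le\Phi_z\le\pi\|z\|^2$. By Peetre's inequality, $\phi_z$ satisfies the first condition of
\eqref{front}. Since $k_\nu(y)\le\nu^d\jb{\nu y\cdot e}^{-2}$,
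$$
|z(t,x)|^2\le C\nu^{d-1}\phi_z(t,x\cdot e).
$$
Finally $|\D_t\Phi_z|\le2\pi\|z\|\|\D_tz\|$, so $\Phi_z$ is always a $\nu$-front. Combine this with
Bernstein's inequality and with $\|w\|_\infty^2\le2\nu\|w\|_{Y_\nu}^2$. For $v$ with spectrum in
$\{|\xi|\le2\lambda\}$, we obtain the crude bound
\begin{equation}\label{triv}
\|v\|_{X_\lambda}^2\le C(\lambda)\,\|v\|_{\infty,2}\Big(\|v\|_{\infty,2}+\int_0^T\|\D_tv\|\,dt\Big).
\end{equation}

%=====================================================================
\begin{thebibliography}{99}

\bibitem{Ak} K. Akase, Local well-posedness for a system of quadratic derivative nonlinear
Schr\"odinger equations, SUT J. Math. {\bf 62} (2026) 63--110; arXiv:2505.06681.

\bibitem{BT} I. Bejenaru and D. Tataru, Large data local solutions for the derivative NLS
equation, J. Eur. Math. Soc. {\bf 10} (2008) 957--985.

\bibitem{Ch} M. Christ, Illposedness of a Schr\"odinger equation with derivative nonlinearity,
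preprint.

\bibitem{CC} M. Colin and T. Colin, On a quasilinear Zakharov system describing laser-plasma
interactions, Differential Integral Equations {\bf 17} (2004) 297--330.

\bibitem{Doi} S. Doi, On the Cauchy problem for Schr\"odinger type equations and the regularity
of solutions, J. Math. Kyoto Univ. {\bf 34} (1994) 319--328.

\bibitem{HO} N. Hayashi and T. Ozawa, Remarks on nonlinear Schr\"odinger equations in one space
dimension, Differential Integral Equations {\bf 7} (1994) 453--461.

\bibitem{Hi} H. Hirayama, Well-posedness and scattering for a system of quadratic derivative
nonlinear Schr\"odinger equations with low regularity initial data, Commun. Pure Appl. Anal.
{\bf 13} (2014) 1563--1591.

\bibitem{HKO} H. Hirayama, S. Kinoshita and M. Okamoto, Well-posedness for a system of quadratic
derivative nonlinear Schr\"odinger equations in almost critical spaces, arXiv:2009.13072.

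\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, Global solutions for cubic quasilinear
ultrahyperbolic Schr\"odinger flows, arXiv:2504.06230.

\bibitem{IT1} M. Ifrim and D. Tataru, Global solutions for 1D cubic dispersive equations,
Part III: the quasilinear Schr\"odinger flow, arXiv:2306.00570.

\bibitem{IT2} M. Ifrim and D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows
in two and higher dimensions, arXiv:2404.09970.

\bibitem{IK} A. Ionescu and C. Kenig, Low-regularity Schr\"odinger maps, II: global
well-posedness in dimensions $d\ge3$, Comm. Math. Phys. {\bf 271} (2007) 523--559.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, Small solutions to nonlinear Schr\"odinger
equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 10} (1993) 255--288.

\bibitem{KO1} T. Kondo and M. Okamoto, A sharp criterion for well-posedness of semilinear
Schr\"odinger equations on the real line, arXiv:2610.21734.

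\bibitem{KO2} T. Kondo and M. Okamoto, Non-existence of solutions to a system of quadratic
derivative nonlinear Schr\"odinger equations, arXiv:2611.13738.

\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, Quasilinear Schr\"odinger equations III:
large data and short time, Arch. Ration. Mech. Anal. {\bf 242} (2021) 1119--1175.

\bibitem{MR} G. M\'etivier and J. Rauch, Dispersive stabilization, Bull. Lond. Math. Soc.
{\bf 42} (2010) 250--262; arXiv:0903.2167.

\bibitem{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo (2),
suppl. 1 (1981) 1--20.

\bibitem{Mi} S. Mizohata, \textit{On the Cauchy Problem}, Academic Press, 1985.

\bibitem{PT} B. Pineau and M. A. Taylor, Low regularity solutions for the general quasilinear
ultrahyperbolic Schr\"odinger equation, arXiv:2310.19221.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci.
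\'Ec. Norm. Sup\'er. {\bf 42} (2009) 261--290.

\bibitem{Tao} T. Tao, \textit{Nonlinear Dispersive Equations}, CBMS Regional Conference Series
{\bf 106}, Amer. Math. Soc., 2006.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, A bilinear approach to the restriction and Kakeya
conjectures, J. Amer. Math. Soc. {\bf 11} (1998) 967--1000.

\bibitem{Ta} D. Tataru, Strichartz estimates for second order hyperbolic operators with
nonsmooth coefficients III, J. Amer. Math. Soc. {\bf 15} (2002) 419--442.

\end{thebibliography}
\end{document}
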